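\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\com}{_{2}^{\wedge}}
\newcommand{\dT}{\breve T}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hocolim}{\operatornamewithlimits{hocolim}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}

\title[Symplectic groups and characters]
{A proof by characters that symplectic groups are $N$-determined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Vavpeti\v c and Viruel that, for $n\ge 3$, a
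$2$-compact group with the maximal torus normalizer of $Sp(n)$ is isomorphic to
$Sp(n)\com$. A computation of traces replaces the induction on the rank and the
uniqueness theorems for smaller groups.
\end{abstract}

\maketitle

\section{Introduction}

A $p$-compact group, in the sense of Dwyer and Wilkerson \cite{DW}, is a loop space
$X=\Omega BX$ with finite mod-$p$ cohomology and connected $p$-complete classifying
space. Like a compact Lie group, it has a maximal torus, a Weyl group and a maximal torus
normalizer. A compact connected Lie group can be recovered from the last of these
\cite{CWW}, and one calls a $p$-compact group $N$-determined when, up to isomorphism, no
other $p$-compact group has the same normalizer.

At odd primes this always holds \cite{AGMV}. At the prime $2$ it can fail, because the
normalizer need not tell whether the group is connected. For the symplectic groups,
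Vavpeti\v c and Viruel \cite{VV} proved the following theorem, of which we give a simpler
proof.

\begin{Thm}\label{main}
Suppose that the maximal torus normalizer of a $2$-compact group $X$ is isomorphic to that
of $Sp(n)\com$. If $n\ge 3$, then $X\cong Sp(n)\com$.
\end{Thm}

\begin{proof}
Let $N$ be the normalizer of the maximal torus of $Sp(n)$. Proposition \ref{connected}
shows that $X$ is connected. In Section \ref{abelian} we adjust the map $BN\to BX$ by a
sign. After this, two homomorphisms from an abelian group to $N$ are conjugate in $X$
exactly when they have the same character (Proposition \ref{characters}). Each
$2$-stubborn subgroup of $Sp(n)$ has an abelian normal subgroup whose centralizer is a
maximal torus (Section \ref{stubborn}). In Section \ref{themap} we deduce from these two
facts that the restrictions of $BN\to BX$ to the stubborn subgroups are compatible, and we
glue them to an equivalence $BSp(n)\com\to BX$ (Proposition \ref{equivalence}).
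\end{proof}

The bound on $n$ is used only for connectedness. For connected $X$ the argument therefore
covers $n=1$ and $n=2$ as well.

The proof in \cite{VV} is an induction on $n$. It starts from uniqueness theorems for
$Sp(1)$, for $Sp(2)$ and for groups with abelian Weyl group, and it uses the product
splitting theorem. It then determines $H^*(BX;\F_2)$ over the Steenrod algebra, and
distinguishes maps out of stubborn subgroups by Lannes' theory and a second induction over
wreath products. The connected case is also contained in the classification of $2$-compact
groups by Andersen and Grodal \cite{AG} and by M\o ller \cite{M}. Those proofs pass to the
adjoint form and run an induction over centralizers, whose automorphisms must be
controlled at the same time. None of these steps occurs below. The only centralizers in
$X$ that we have to identify are tori.

What we quote is the general theory listed in Section \ref{dict}, obstruction theory, and
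two theorems about the Lie group $Sp(n)$ from \cite{JMO} and \cite{O}, both of which are
also used in \cite{VV}. From \cite[\S\S5--6]{VV}, which builds on Notbohm's work \cite{N},
we keep the plan of gluing over stubborn subgroups $P$. We also keep the observation that
the toral part of $P$ has a torus as centralizer, and its use through homotopy fixed
points. That the map from the normalizer may need correcting by an automorphism is well
known at the prime $2$; see \cite{HMS,M}. The new ingredients are the connectedness
argument, the trace computation of Section \ref{abelian}, and its application in
Proposition \ref{compatible}.

\medskip
{\bf Notation.} We write $G=Sp(n)$, and $T\subset G$ for the diagonal matrices
$t=(t_1,\dots,t_n)$ with entries in $S^1\subset\mathbb C$. Then $N$ consists of the
monomial matrices with nonzero entries in $S^1\cup S^1j$, and $W=N/T$ acts on $T$ by
permuting and inverting coordinates. The trace of $x\in G$ on $\mathbb C^{2n}$ is
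$\tr x=2\sum_k\re x_{kk}$. Let $\dT$ be the $2$-power torsion subgroup of $T$. For
$I\subset\{1,\dots,n\}$ put $\dT_I=\{t\in\dT\mid t_k=1\text{ for }k\notin I\}$.

An \emph{abelian $2$-discrete group} is a finite product of discrete groups $\Z/2^k$,
$1\le k\le\infty$. Inclusions are denoted by $\iota$ and conjugation by $g$ is denoted by
$c_g$. The ring of $2$-adic integers is $\Z_2$. Homotopies are unbased, and $H^*$ without
coefficients is mod-$2$ cohomology.

\section{The dictionary}\label{dict}

We collect the general facts that will be used. Let $Y$ be a $2$-compact group with maximal
torus $T_Y$, Weyl group $W_Y$ and normalizer $N_Y$, and let $\dT_Y\subset\breve N_Y$ be
discrete approximations. In (D3)--(D5) we assume that $Y$ is connected, and $A$ is an
abelian $2$-discrete group.

\begin{itemize}
\item[(D1)] {\bf Components \cite[3.8]{MN}:} The identity component $Y_0$ has maximal
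torus $T_Y$. Its Weyl group is normal in $W_Y$, with quotient the $2$-group $\pi_0Y$, and
$N_{Y_0}$ is the preimage of $W_{Y_0}$ in $N_Y$.

\item[(D2)] {\bf Transfer \cite[\S9]{DW}, \cite{D}:} The cohomology $H^*BY$ has finite type
and injects into $H^*BN_Y$.

\item[(D3)] {\bf Weyl group \cite[9.7]{DW}, \cite[5.6]{MN}:} The group $W_Y$ acts faithfully
on $\pi_1T_Y$ and is generated by reflections. Restriction gives an isomorphism
$$H^*(BY;\Z_2)\otimes\Q\cong(H^*(BT_Y;\Z_2)\otimes\Q)^{W_Y},$$
and $\pi_1T_Y\to\pi_1Y$ is onto.

\item[(D4)] {\bf Conjugacy \cite[5.6, 8.11]{DW}, \cite[3.4]{DWs}, \cite[4.1]{MN1}:} Every map
$B\Z/2^k\to BY$, $1\le k\le\infty$, is induced up to homotopy by a homomorphism to $\dT_Y$.
Two homomorphisms $\alpha,\beta\colon A\to\dT_Y$ induce homotopic maps $BA\to BY$ if and
only if $\beta=w\alpha$ for some $w\in W_Y$. (The second statement expresses the conjugacy
of maximal tori in the centralizer of $\alpha$.)

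\item[(D5)] {\bf Centralizers \cite[\S\S5--7]{DW}, \cite[\S4 and 7.6]{DWc}:} For
$\alpha\colon A\to\dT_Y$, the component $BC(\alpha)=\map(BA,BY)_\alpha$ is the classifying
space of a $2$-compact group, which depends only on $\alpha(A)$. The map
$BT_Y\to BC(\alpha)$ adjoint to multiplication is a maximal torus, and the Weyl group is the
stabilizer of $\alpha$ in $W_Y$. The Weyl group of $C(\alpha)_0$ is generated by the
reflections $s$ with $\alpha(A)\subset\sigma(s)$. Here $\sigma(s)\subset(\dT_Y)^s$ is the
union of the maximal divisible subgroup of $(\dT_Y)^s$ and the set of squares of lifts of
$s$ to $\breve N_Y$.
\end{itemize}

Equivalences will be recognized by counting dimensions.

\begin{Lem}\label{count}
Let $Y$ be connected and let $f\colon E\to BY$ be injective on $H^*$. If $H^*E$ has the same
Poincar\'e series as $(H^*(BT_Y;\Z_2)\otimes\Q)^{W_Y}$, then $f$ is a mod-$2$ equivalence.
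In particular, if $W_Y=1$ then $BT_Y\to BY$ is an equivalence.
\end{Lem}

\begin{proof}
By universal coefficients, $\dim H^mBY$ is at least the rank of $H^m(BY;\Z_2)$, which is
$\dim H^mE$ by (D3). So the injection $f^*$ is bijective. If $W_Y=1$, then $N_Y=T_Y$, and
(D2) lets us take $E=BT_Y$.
\end{proof}

\section{Connectedness}\label{conn}

From now on $X$ is as in Theorem \ref{main}. The hypothesis says that $BN_X$ is equivalent
to the fibrewise $2$-completion of $BN\to BW$. We fix such an equivalence. It gives a map
$$\nu\colon BN\to BX$$
and identifies $W_X$ with $W$, $\dT_X$ with $\dT$, and $\breve N_X$ with the group of
monomial matrices over $\langle\Z/2^\infty,j\rangle$. The first step is the following.

\begin{Prop}\label{connected}
If $n\ge3$, then $X$ is connected.
\end{Prop}

Let $W_0\subset W$ be the Weyl group of $X_0$ and let $N_0\subset N$ be its preimage. By
(D1), $\nu$ restricts to a map $BN_0\to BX_0$. For a continuous homomorphism
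$\alpha\colon K\to N_0$ we write
$$[\alpha]\in[BK,BX_0]$$
for the class of $\nu\circ B\alpha$. It does not change when $\alpha$ is conjugated by an
element of $N_0$. The next lemma is the classical way of moving commuting elements into a
torus one at a time.

\begin{Lem}\label{extend}
Let $A$ be an abelian $2$-discrete group, and let $\alpha\colon A\to\dT$ be a homomorphism
whose stabilizer in $W_0$ is generated by reflections.
\begin{enumerate}
\item The centralizer $C(\alpha)$ in $X_0$ is connected.
\item Let $K=\Z/2^k$, $1\le k\le\infty$. Every class in $[B(A\times K),BX_0]$ that restricts
to $[\alpha]$ has the form $[\alpha']$, where $\alpha'\colon A\times K\to\dT$ extends
$\alpha$.
\end{enumerate}
\end{Lem}

\begin{proof}
By (D1) and (D5), part (1) follows if $\sigma(s)=\dT^s$ for every reflection $s\in W_0$. If
$s$ exchanges two coordinates, with or without inverting both, then $\dT^s$ is divisible.
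Otherwise $s$ inverts one coordinate, say the first, and $\dT^s=\{t\mid t_1=\pm1\}$. The
elements with $t_1=1$ form its maximal divisible subgroup. Those with $t_1=-1$ are squares
of lifts $\diag(j,v_2,\dots,v_n)$ of $s$.

A class as in (2) is adjoint to a map $BK\to BC(\alpha)$. By (1) and (D4), this map comes
from a homomorphism $\kappa\colon K\to\dT$. Put $\alpha'(a,b)=\alpha(a)\kappa(b)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{connected}]
The subgroup $W_0$ is normal, has $2$-power index and is generated by reflections. The two
kinds of reflections in the last proof are the two conjugacy classes of reflections in $W$.
The inversions of single coordinates generate a subgroup of index $n!$, which is divisible
by $3$. So $W_0$ contains the other class. Suppose that $X$ is not connected. Then $W_0$ is
the subgroup of index $2$ whose elements invert an even number of coordinates.

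Consider the abelian subgroup $A=D\times\langle y\rangle\times\langle e\rangle$ of $N_0$,
where
$$D=\dT_{\{3,\dots,n\}},\qquad y=\diag(j,j,1,\dots,1),\qquad e=\diag(1,-1,1,\dots,1).$$
The pointwise stabilizer of $D$ in $W_0$ is $V=\{1,s,s',ss'\}$, where the reflections $s$
and $s'$ send $(t_1,t_2)$ to $(t_2,t_1)$ and to $(t_2^{-1},t_1^{-1})$. Lemma \ref{extend}
gives $\alpha\colon D\times\langle y\rangle\to\dT$, equal to the identity on $D$, with
$[\alpha]=[\iota]$. Put $u=\alpha(y)$.

By (D4), $\alpha$ agrees on $D\times\langle y^2\rangle\subset\dT$ with an element of $W_0$,
which must lie in $V$. Since $V$ fixes $y^2$, we get $u^2=y^2$, so $u_1,u_2\in\{\pm i\}$.
The stabilizer of $\alpha$ is therefore $\langle s\rangle$ if $u_1=u_2$, and
$\langle s'\rangle$ otherwise. By Lemma \ref{extend} again, $\alpha$ extends to
$\alpha\colon A\to\dT$ with $[\alpha]=[\iota]$. Applying (D4) to $D\times\langle e\rangle$
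shows that $\alpha(e)$ lies in the $V$-orbit of $e$. Its first two coordinates thus have
product $-1$.

Conjugation by $t=(1,i,1,\dots,1)$ fixes $D$ and $e$, and sends $y$ to $ye$. We have
$[\alpha c_t]=[\iota c_t]=[\iota]=[\alpha]$, so (D4) gives $u\,\alpha(e)=w(u)$ for some
$w\in V$. But the product $u_1u_2=\pm1$ is preserved by $V$, whereas multiplication by
$\alpha(e)$ changes its sign. This is a contradiction.
\end{proof}

\section{Abelian subgroups of the $2$-compact group $X$}\label{abelian}

We now have $X_0=X$ and $N_0=N$. Any homomorphism $\varepsilon\colon W\to\{\pm1\}$ defines
an automorphism
$$\theta_\varepsilon\colon N\to N,\qquad x\mapsto\varepsilon(x)x,$$
which is the identity on $T$ and on $W$. Replacing $\nu$ by $\nu\circ B\theta_\varepsilon$
only changes the identification of the two normalizers, so we are free to do it. The goal of
this section is the following statement.

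\begin{Prop}\label{characters}
After replacing $\nu$ by $\nu\circ B\theta_\varepsilon$ for a suitable $\varepsilon$, any
two homomorphisms $\alpha,\beta\colon A\to N$ from an abelian $2$-discrete group satisfy
$$[\alpha]=[\beta]\iff\tr\alpha=\tr\beta .$$
\end{Prop}

We first move abelian groups into the torus.

\begin{Lem}\label{toral}
Let $A$ be an abelian $2$-discrete group. Then $C(\alpha)$ is connected for every
$\alpha\colon A\to\dT$, and every class in $[BA,BX]$ is $[\alpha]$ for some such $\alpha$.
\end{Lem}

\begin{proof}
Regard $\alpha$ as a list of $n$ characters of $A$. After applying an element of $W$, we may
assume that $\chi$ and $\chi^{-1}$ do not both occur unless they are equal. The stabilizer
of $\alpha$ is then a product with one factor for each character $\chi$ that occurs. The
factor is a full group of signed permutations if $\chi^2=1$, and a symmetric group
otherwise. So the stabilizer is generated by reflections, and Lemma \ref{extend} always
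applies. For the second claim, apply it to the factors of $A$ in turn.
\end{proof}

The sign $\varepsilon$ is chosen in the next lemma and is kept for the rest of the paper.

\begin{Lem}\label{sign}
After replacing $\nu$ by $\nu\circ B\theta_\varepsilon$ for a suitable $\varepsilon$, the
following holds for every $k$. Let $A\subset N$ be an abelian $2$-discrete subgroup
containing $\dT_{\{k\}}$. If $\alpha\colon A\to\dT$ is the identity on $\dT_{\{k\}}$ and
$[\alpha]=[\iota]$, then $\alpha(x)_k=x_{kk}$ for all $x\in A$.
\end{Lem}

\begin{proof}
Conjugating $A$ and $\alpha$ by a permutation matrix reduces the claim to $k=n$. Put
$D=\dT_{\{n\}}$ and $M=C_N(D)$. The last diagonal entry is a character
$\lambda\colon M\to S^1$, and $W'=M/T$ is the group of signed permutations of the first
$n-1$ coordinates. The centralizer $C$ of $D$ in $X$ is connected and has Weyl group $W'$.
The multiplication $M\times D\to N$, followed by $\nu$, is adjoint to a map
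$\mu\colon BM\to BC$. Write $c_1(\chi)\in H^2(-;\Z_2)$ for the Chern class of a character
$\chi$.

View $c_1(\lambda|_T)$ as a homomorphism $\pi_1T_X\to\Z_2$. It is $W'$-invariant, so by (D3)
a nonzero multiple of it factors through the surjection $\pi_1T_X\to\pi_1C$. As $\Z_2$ is
torsion free, the homomorphism itself factors. Thus some
$\delta\in H^2(BC;\Z_2)=\Hom(\pi_1C,\Z_2)$ restricts to $c_1(\lambda|_T)$.

The class $\mu^*\delta-c_1(\lambda)$ vanishes on $BT$. By the Serre spectral sequence of
$BT\to BM\to BW'$, it comes from
$$H^2(W';\Z_2)=\Hom(W',\Z/2^\infty)=\Hom(W',\{\pm1\}).$$
So $\mu^*\delta=c_1(\lambda\varepsilon)$ for some $\varepsilon\colon W'\to\{\pm1\}$. The
characters of $W'$ are generated by the sign of the underlying permutation and the parity of
the number of inverted coordinates. Hence $\varepsilon$ extends to $W$. Replacing $\nu$ by
$\nu\circ B\theta_\varepsilon$ replaces $\mu$ by $\mu\circ B\theta_\varepsilon$, and
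$(\lambda\varepsilon)\circ\theta_\varepsilon=\lambda$. We have thus arranged that
$$\mu^*\delta=c_1(\lambda).$$

Now let $A$ and $\alpha$ be as in the statement, so that $A\subset M$. Composing
$[\alpha]=[\iota]$ with the multiplication $A\times D\to A$ shows that
$(a,d)\mapsto\alpha(a)d$ and $(a,d)\mapsto ad$ have the same class. Taking adjoints, we get
$\mu\circ B\alpha\simeq\mu\circ B\iota$. Pulling back $\delta$ gives
$c_1(\lambda\alpha)=c_1(\lambda|_A)$ in $H^2(BA;\Z_2)=\Hom(A,\Z/2^\infty)$, that is,
$\lambda\alpha=\lambda|_A$.
\end{proof}

Lemma \ref{sign} accounts for the diagonal entries that contribute to the trace. The
remaining coordinates cancel by a symmetry.

\begin{Lem}\label{trace}
Let $x\in N$ have $2$-power order. There is a homomorphism
$\gamma\colon\langle x\rangle\to\dT$ with $[\gamma]=[\iota]$ and $\tr\gamma(x)=\tr x$.
\end{Lem}

\begin{proof}
Let $I=\{k\mid x_{kk}\in S^1\}$. Every other diagonal entry of $x$ is $0$ or lies in $S^1j$,
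so $\tr x=2\sum_{k\in I}\re x_{kk}$. Let $e\in\dT$ have coordinates $1$ on $I$ and $-1$
elsewhere. Then $A=\langle\dT_I,e,x\rangle$ is an abelian $2$-discrete group. Define $t\in T$
as follows:
\begin{itemize}
\item[-] $t_k=1$ if $k\in I$;
\item[-] $t_k=i$ if $x_{kk}\in S^1j$;
\item[-] $t_k$ is alternately $1$ and $-1$ along each nontrivial cycle of the permutation
underlying $x$. These cycles have even length, since $x$ has $2$-power order.
\end{itemize}
Then $txt^{-1}=ex$. So $c_t$ is an automorphism of $A$ that fixes $\dT_I$ and $e$.

By Lemma \ref{toral} there is $\alpha\colon A\to\dT$ with $[\alpha]=[\iota]$. By (D4), after
composing $\alpha$ with an element of $W$ we may assume that it is the identity on
$\langle\dT_I,e\rangle$. Put $u=\alpha(x)$. Lemma \ref{sign} gives $u_k=x_{kk}$ for $k\in I$.

Since $[\alpha c_t]=[\iota c_t]=[\iota]=[\alpha]$, we have $\alpha c_t=w\alpha$ for some
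$w\in W$. This $w$ satisfies $w(u)=eu$. It fixes $\dT_I$ pointwise, so it only permutes and
inverts coordinates outside $I$. Therefore
$$\sum_{k\notin I}\re u_k=\sum_{k\notin I}\re w(u)_k=-\sum_{k\notin I}\re u_k .$$
The sum is zero, and $\tr u=\tr x$. Take $\gamma=\alpha|_{\langle x\rangle}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{characters}]
By Lemma \ref{toral}, $[\alpha]=[\alpha']$ for some $\alpha'\colon A\to\dT$. Let $a\in A$,
and take $\gamma$ from Lemma \ref{trace} for $x=\alpha(a)$. On $\langle a\rangle$ the
homomorphisms $\alpha'$ and $\gamma\alpha$ have the same class, so they differ by an element
of $W$. Hence $\tr\alpha'(a)=\tr\gamma(x)=\tr\alpha(a)$.

We may therefore assume that $\alpha$ takes values in $\dT$, and likewise $\beta$. By linear
independence of characters, $\tr\alpha=\tr\beta$ holds exactly when the two lists of $n$
characters agree up to order and inversion. This means that $\beta=w\alpha$ for some
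$w\in W$, which by (D4) is equivalent to $[\alpha]=[\beta]$.
\end{proof}

\section{$2$-stubborn subgroups of $Sp(n)$}\label{stubborn}

This section concerns only the Lie group $G$. A closed subgroup $P$ is $2$-toral if it is an
extension of a finite $2$-group by a torus. It is $2$-stubborn if, in addition, $N_G(P)/P$ is
finite and its only normal $2$-subgroup is trivial. An example is the preimage $S\subset N$
of a Sylow $2$-subgroup of $W$, since $N_G(S)$ lies in $N$ and $N_G(S)/S$ has odd order. Let
$\mathcal R$ be the category of orbits $G/P$, with $P$ $2$-stubborn, and $G$-maps.

\begin{Thm}[{\cite[1.4, 1.5, 3.2 and 4.8]{JMO}}]\label{jmo}
The natural map
$$\hocolim_{G/P\in\mathcal R}EG/P\to BG$$
is a mod-$2$ equivalence. For $2$-stubborn $P$ one has $C_G(P)=Z(P)$, and the contravariant
functors
$$\Pi_m(G/P)=\pi_m(BZ(P)\com)\cong\pi_m\map(BP,BG\com)_{B\iota}$$
satisfy $\varprojlim^{r}_{\mathcal R}\Pi_m=0$ for all $r,m\ge1$.
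\end{Thm}

Let $U$ be $\{\pm1,\pm i,\pm j,\pm ij\}$ or $S^1\cup S^1j$, and index the coordinates of
$\mathbb H^{2^k}$ by $v\in\F_2^k$. Let $\Gamma(U,k)\subset Sp(2^k)$ be generated by the
scalar matrices with entry in $U$, the matrices $\diag(\chi(v))_v$ for
$\chi\in\Hom(\F_2^k,\{\pm1\})$, and the permutation matrices of the translations of $\F_2^k$.

\begin{Thm}[{\cite[Theorem 3]{O}}]\label{oliver}
Every $2$-stubborn subgroup of $G$ is conjugate to a block diagonal product of groups of the
form $\Gamma(U,k)\wr E_1\wr\dots\wr E_s$, $s\ge0$, where each $E_l$ is an elementary abelian
$2$-group in its regular permutation representation.
\end{Thm}

We need only one feature of this list.

\begin{Defi}
A $2$-toral subgroup $P\subset N$ is \emph{regular} if the $2n$ characters
$t\mapsto t_k^{\pm1}$ are pairwise distinct on $P\cap T$.
\end{Defi}

If $P$ is regular, an element that centralizes $P\cap T$ preserves each of the $2n$ weight
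lines in $\mathbb C^{2n}$. Hence $C_G(P\cap T)=T$. The group $S$ is regular because it
contains $T$.

\begin{Prop}\label{regular}
Every $2$-stubborn subgroup of $G$ is conjugate to a regular subgroup of $N$.
\end{Prop}

\begin{proof}
All the groups in Theorem \ref{oliver} lie in $N$. In $\Gamma(U,k)$, the scalar $i$
distinguishes the characters $t_v$ from the characters $t_{v'}^{-1}$, and the matrices
$\diag(\chi(v))_v$ distinguish different indices. So $\Gamma(U,k)$ is regular. In a regular
group none of the characters $t_k^{\pm1}$ is trivial, so a block diagonal product of regular
groups is regular. Each group in the list contains such a product of groups $\Gamma(U,k)$
involving all $n$ coordinates, and is therefore regular too.
\end{proof}

\section{The equivalence from $Sp(n)\com$ to $X$}\label{themap}

We first describe the maps from a regular subgroup to $X$ that agree with $\nu$ on the toral
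part.

\begin{Lem}\label{lift}
Let $P\subset N$ be regular and let $A=P\cap T$.
\begin{enumerate}
\item Every class in $[BP,BX]$ that restricts to $[\iota]$ on $BA$ has the form $[\varphi]$,
for a continuous homomorphism $\varphi\colon P\to N$ that is the identity on $A$.
\item The map $BC_G(P)\to\map(BP,BX)_{[\iota]}$ adjoint to multiplication is a
$2$-completion.
\end{enumerate}
\end{Lem}

\begin{proof}
The group $\breve A=P\cap\dT$ is dense in $A$, and $B\breve A\to BA$ is a mod-$2$
equivalence. Since $BX$ is $2$-complete, restriction gives an equivalence
\begin{equation}\label{discrete}
\map(BA,BX)\simeq\map(B\breve A,BX).
\end{equation}
By regularity, $\breve A$ has trivial pointwise stabilizer in $W$. By (D1), (D5) and Lemma
\ref{count}, its centralizer in $X$ is $T_X$.

The finite $2$-group $Q=P/A$ acts on $T$ by conjugation. It also acts freely on
$EP/A\simeq BA$, with quotient $BP$. The homomorphism $T\rtimes P\to N$, $(t,p)\mapsto tp$,
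followed by $\nu$, gives a map
$$BT\times_Q(EP/A)\simeq B(T\rtimes P)\to BX .$$
Its adjoint is a $Q$-map
$$\psi\colon BT\to\map(EP/A,BX)_{[\iota]} .$$
By the first paragraph, $\psi$ is the completion $K(L,2)\to K(L\otimes\Z_2,2)$, where
$L=\pi_1T$. The homotopy fixed points of its target form the space of maps $BP\to BX$ that
restrict to $[\iota]$ on $BA$. The base point of $BT$ is fixed by $Q$ and goes to
$\nu|_{BP}$.

On $\pi_m$, the map $\psi^{hQ}$ induces
$$H^{2-m}(Q;L)\to H^{2-m}(Q;L\otimes\Z_2).$$
Since $Q$ is a finite $2$-group, this is bijective for $m=0,1$, and it is $2$-completion for
$m=2$. The exact sequence $0\to L\to L\otimes\R\to T\to0$ gives
$$H^2(Q;L)=H^1(Q;T),\qquad H^1(Q;L)=\pi_0(T^Q),\qquad H^0(Q;L)=\pi_1(T^Q).$$

Now $(BT)^{hQ}$ is the space of sections of $B(T\rtimes Q)\to BQ$. The first equality says
that each of its components contains the section defined by a cocycle $z\colon Q\to T$. The
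image of that section under $\psi^{hQ}$ has class $[\varphi]$, where $\varphi(p)=z(pA)\,p$.
This proves (1). The other two equalities say that $B(T^Q)$ maps by an equivalence to the
component of the base point. Since $C_G(P)\subset C_G(A)=T$, we have $T^Q=C_G(P)$, which
proves (2).
\end{proof}

Compatibility with conjugation in $G$ now follows from character theory.

\begin{Prop}\label{compatible}
If $P\subset N$ is regular and $g\in G$ satisfies $gPg^{-1}\subset N$, then $[c_g]=[\iota]$
in $[BP,BX]$.
\end{Prop}

\begin{proof}
Let $A=P\cap T$. The homomorphisms $c_g$ and $\iota$ have the same trace. By Proposition
\ref{characters} and \eqref{discrete}, their classes agree on $BA$. So Lemma \ref{lift}(1)
gives $[c_g]=[\varphi]$ for some $\varphi\colon P\to N$ that is the identity on $A$.

Let $x\in P$ have $2$-power order. Restricting $[c_g]=[\varphi]$ to $\langle x\rangle$ and
using Proposition \ref{characters} in the other direction, we find $\tr\varphi(x)=\tr x$.
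Such elements are dense in the $2$-toral group $P$, so $\varphi$ and $\iota$ have the same
character. A quaternionic representation of a compact group is determined by its character.
Hence $\varphi=c_h$ for some $h\in G$. This $h$ centralizes $A$, so it lies in $T\subset N$,
and $[\varphi]=[\iota]$.
\end{proof}

It remains to glue.

\begin{Prop}\label{equivalence}
There is a homotopy equivalence $BG\com\to BX$.
\end{Prop}

\begin{proof}
By Proposition \ref{regular}, we may replace $\mathcal R$ by the equivalent full subcategory
of orbits $G/P$ with $P$ stubborn and regular. A morphism $G/P\to G/P'$ is given by an
element $g$ with $gPg^{-1}\subset P'$, and it induces $Bc_g$ on $EG/P\simeq BP$. By
Proposition \ref{compatible}, the classes $[\iota]\in[BP,BX]$ are compatible with all
morphisms.

By Lemma \ref{lift}(2), $\map(BP,BX)_{[\iota]}$ is equivalent to the simple space
$BZ(P)\com$. This is natural in $G/P$ up to homotopy. Indeed, the morphism above induces
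$Z(P')\to Z(P)$, $z\mapsto g^{-1}zg$. The two homomorphisms $Z(P')\times P\to N$ to be
compared send $(z,p)$ to $g^{-1}zg\,p$ and to $z\,gpg^{-1}=c_g(g^{-1}zg\,p)$. They have the
same class by Proposition \ref{compatible}.

The obstructions to realizing a compatible family of homotopy classes by a map on the
homotopy colimit \cite{Wo} therefore lie in
$$\varprojlim\nolimits^{m+1}_{\mathcal R}\pi_m\map(BP,BX)_{[\iota]}
\cong\varprojlim\nolimits^{m+1}_{\mathcal R}\Pi_m,\qquad m\ge1 .$$
By Theorem \ref{jmo} these groups vanish, and the homotopy colimit is mod-$2$ equivalent to
$BG$. As $BX$ is $2$-complete, we obtain a map $f\colon BG\to BX$ with
$f|_{BP}\simeq\nu|_{BP}$ for every regular stubborn $P$.

Take $P=S$. The composite $H^*BX\to H^*BN\to H^*BS$ is injective, by (D2) and because $S$
has odd index in $N$. It factors through $f^*$, so $f^*$ is injective. Both $H^*BG$ and
$(H^*(BT;\Z_2)\otimes\Q)^W$ are polynomial algebras on generators of degrees $4,8,\dots,4n$.
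By Lemma \ref{count}, $f$ is a mod-$2$ equivalence, and so it induces a homotopy equivalence
$BG\com\to BX$.
\end{proof}

\end{document}
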